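# Ripplon Depletion of the Bose Condensate in the Surface Region of Superfluid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms outside the free surface of superfluid ⁴He hardly interact, but they are bound to a liquid whose surface fluctuates. We derive the asymptotic one-body density matrix with these fluctuations included. At $T=0$, the fraction of atoms outside the condensate at height $z$ tends to $\ell/z$, where $\ell\simeq1.5$ Å is fixed by the chemical potential and the surface tension. Complete condensation is therefore approached only as the inverse logarithm of the density. The next term, of order $z^{-4/3}$, is also fixed by macroscopic quantities. At low temperatures we obtain the condensate fraction in closed form, and find that its maximum in the tail is only about 0.4 at 0.1 K. The derivation combines the exact equation of motion with a bound on the potential energy in the tail and with quantum hydrodynamics.

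## I. INTRODUCTION

An atom far outside superfluid ⁴He has tunnelled there. If it leaves the liquid in its ground state, it belongs to the condensate. If it leaves an excitation behind, it does not, and it also faces a slightly higher barrier. The depletion of the condensate at large distances is thus controlled by the softest excitations of the surface, the ripplons.

Griffin and Stringari [1,2] replaced the liquid by a static Hartree potential and obtained the condensate wavefunction

$$\Phi(z)=Ce^{-(Az+B/z^2)},\qquad A=\sqrt{2m|\mu|}/\hbar .\tag{1}$$

Relying on the variational calculations of Lewart, Pandharipande and Pieper [3], they concluded that at $T=0$ the density in the tail is the square of (1). Later calculations have disagreed. With a trial function containing zero-point ripplons, Galli and Reatto [4] found that the condensate fraction reaches about 0.5 and then falls. Path integral calculations at 0.77 K by Draeger and Ceperley [5] gave a maximum of 0.93(3), followed by a decrease which they attributed to ripplons. Diffusion Monte Carlo calculations [6] gave values close to 1, in a cell that showed no ripplon signal. To our knowledge, the asymptotic law has not been derived.

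Our result at $T=0$, for the condensate density $n_c$ and total density $n$, is

$$1-\frac{n_c(z)}{n(z)}=\frac{\ell}{z}\left[1-\Big(\frac{z_*}{z}\Big)^{1/3}\right]+O(z^{-3/2}),\qquad \ell=\frac{A|\mu|}{6\pi\sigma},\tag{2}$$

where $\sigma$ is the surface tension and $z_*$ is given in (17). Neither length involves the bulk condensate fraction or the amplitude $C$. The corresponding result at low temperatures is (26).

Equation (2) is a low-energy theorem, of the same kind as the $1/k$ singularity of the bulk momentum distribution [7]. It does not require weak interactions. It does rest on three physical assumptions, labelled (a)–(c) below, which we do not prove from the Hamiltonian.

## II. FIELD OPERATOR IN SURFACE REGION

Let the liquid fill $z<0$ and write ${\bf r}=({\bf s},z)$. With $K=H-\mu N$, the field operator obeys

$$[\hat\psi({\bf r}),K]=\left[-\frac{\hbar^2\nabla^2}{2m}-\mu+\hat U({\bf r})\right]\hat\psi({\bf r}),\qquad \hat U({\bf r})=\int d{\bf r}'\,v({\bf r}-{\bf r}')\hat n({\bf r}'),\tag{3}$$

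where $v$ is the He–He potential. Equation (1) comes from the average of (3). We keep instead the whole state vector

$$|z\rangle\equiv\hat\psi({\bf 0},z)|0\rangle ,$$

where $|0\rangle$ is the ground state. Then $\Phi(z)=\langle0|z\rangle$, $n_c=|\Phi|^2$ and $n(z)=\langle z|z\rangle$. The non-condensate density $\tilde n=n-n_c$ is the squared norm of the part of $|z\rangle$ orthogonal to $|0\rangle$.

In this section we need two assumptions.

**(a)** The ground state is uniform along the surface, with a definite surface position and condensate phase. It is stable, so that $K|0\rangle=0$ and $K\ge0$. As in Ref. [1], the amplitude $C$ is nonzero, and we take it to be real.

**(b)** The root-mean-square potential energy of an atom found at height $z$, namely $\|\hat U({\bf 0},z)|z\rangle\|/\sqrt{n(z)}$, is $O(z^{-3})$ at large $z$. Both $n(z)$ and $\|\hat U|z\rangle\|$ are bounded for all $z$.

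Assumption (b) expresses the premise of Refs. [1,2], that an atom in the tail feels only the van der Waals attraction of the liquid. We do not replace $\hat U$ by its average.

Applying (3) to $|0\rangle$ gives

$$(-\partial_z^2+\hat\kappa^2)|z\rangle=|j(z)\rangle\equiv-\frac{2m}{\hbar^2}\hat U({\bf 0},z)|z\rangle,\qquad \hat\kappa^2=A^2+\frac{{\bf P}^2+2mK}{\hbar^2}.\tag{4}$$

Here ${\bf P}$ is the total momentum parallel to the surface, which commutes with $K$. Since $\hat\kappa\ge A$, the only bounded solution is

$$|z\rangle=\int dz'\,\frac{e^{-\hat\kappa|z-z'|}}{2\hat\kappa}\,|j(z')\rangle .\tag{5}$$

We first bound $y=\sqrt n$. By (b), $\|j\|\le wy$ at large $z$, with $w=O(z^{-3})$. Choose $z_0$ so that $\int_{z_0}^\infty w\,dz\le A$. For $z>z_0$, the norm of (5) gives

$$y(z)\le Me^{-Az}+\frac1{2A}\int_{z_0}^\infty dz'\,e^{-A|z-z'|}w(z')y(z'),\tag{6}$$

where the first term comes from $z'<z_0$. The integral operator has norm at most $1/2$, both on bounded functions and on functions bounded by a multiple of $e^{-Az}$. Iterating (6) therefore gives $y\le2Me^{-Az}$.

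It follows that $|q(z)\rangle=e^{Az}|j(z)\rangle/2A$ has norm $O(z^{-3})$ outside the liquid and decays exponentially inside it. Hence

$$\hat Q|0\rangle=\int dz\,|q(z)\rangle,\qquad \hat Q\equiv-\frac{m}{\hbar^2A}\int dz\,e^{Az}\,\hat U({\bf 0},z)\hat\psi({\bf 0},z),\tag{7}$$

converges, and so does $\int dz\,|z|\,\|q(z)\|$. In terms of $q$, (5) reads

$$e^{Az}|z\rangle=\int dz'\,\frac{A}{\hat\kappa}\,e^{A(z-z')-\hat\kappa|z-z'|}\,|q(z')\rangle .\tag{8}$$

The kernel has norm at most 1, so the region $z'>z/2$ contributes $O(z^{-2})$, as it also does in (7). For $z'<z/2$ the kernel is $(A/\hat\kappa)e^{-\hat\delta(z-z')}$, with $\hat\delta\equiv\hat\kappa-A\ge0$. Its difference from $e^{-\hat\delta z}$ has norm at most

$$(|z'|+A^{-1})\,\sup_{\delta\ge0}\delta e^{-\delta z/2}\le\frac{|z'|+A^{-1}}{z}.$$

We conclude that

$$e^{Az}|z\rangle=e^{-\hat\delta z}\hat Q|0\rangle+O(1/z),\tag{9}$$

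where the error is measured in norm.

On the ground state $\hat\delta=0$, and the kernel of (8) equals 1 for all $z'<z$. Thus

$$\Phi(z)=Ce^{-Az}\,[1+O(z^{-2})],\qquad C=\langle0|\hat Q|0\rangle,\tag{10}$$

in agreement with (1).

The idea that a density tail selects the lowest state of the remaining particles is familiar for finite systems [8,9]. There an energy gap separates that state from the others. A free surface has no gap, and we need the low-energy content of $\hat Q|0\rangle$.

## III. CONDENSATE FRACTION AT ZERO TEMPERATURE

Our last assumption is the standard one of quantum hydrodynamics.

**(c)** The only soft modes are phonons and ripplons. At low energies, an operator localized at the surface can be expanded in the surface displacement $\hat h$, the superfluid phase $\hat\theta$, and their derivatives.

The operator $\hat Q$ is sufficiently local for this purpose. Cutting off (7) at height $z^{1/2}$ changes (9) by only $O(1/z)$, while the ripplons that matter will turn out to have the much longer wavelength $\sim z^{2/3}$.

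The terms without derivatives are fixed by symmetry, as in the bulk [7] and in the theory of classical interfaces [10]. Raising the whole liquid by a distance $a$ multiplies the average of (7) by $e^{Aa}$. Changing its phase by $\theta$ multiplies it by $e^{i\theta}$. Hence

$$\hat Q=C\,[1+A\hat h({\bf 0})+i\hat\theta({\bf 0})]+\hat R,\qquad\langle\hat R\rangle=0.\tag{11}$$

Short-wavelength fluctuations renormalize $C$, but they cannot change the relative coefficients $A$ and $i$. We keep in $\hat h$ and $\hat\theta$ only ripplons with wavevector below a fixed small cutoff $\Lambda$, and put everything else in $\hat R$.

For a surface of area $S$, the quantized ripplon fields are [11]

$$\hat h=\sum_{\bf k}\frac{h_k}{\sqrt S}\big(b_{\bf k}e^{i{\bf k\cdot s}}+{\rm h.c.}\big),\qquad \hat\theta=\sum_{\bf k}\frac{m\omega_k}{\hbar k}\frac{h_k}{\sqrt S}\big(-ib_{\bf k}e^{i{\bf k\cdot s}}+{\rm h.c.}\big),\tag{12}$$

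with

$$\omega_k^2=\frac{\sigma k^3}{mn_B},\qquad h_k^2=\frac{\hbar k}{2mn_B\omega_k},\tag{13}$$

where $n_B$ is the bulk density. The form of $\hat\theta$ follows from the boundary condition $\partial_th=(\hbar/m)\partial_z\theta$, with $\theta\propto e^{kz}$ in the liquid. Compressibility and the finite surface width correct (12) and (13) by relative amounts $O(k)$.

To estimate $\hat R$, let $W(\epsilon)$ be the squared norm of the part of $\hat O|0\rangle$ lying in excited states of energy below $\epsilon$. On states of small energy $\epsilon$, the operator $\hat\delta$ is at least a constant times $\epsilon$. So if $W=O(\epsilon^p)$, the excited part of $e^{-\hat\delta z}\hat O|0\rangle$ has norm $O(z^{-p/2})$. The exponents are as follows.

- For $\hat h$, $W\sim\int d^2k\,k^{-1/2}\sim k^{3/2}\sim\epsilon$, so $p=1$.
- For $\hat\theta$, there is an extra factor $k$, so $p=5/3$.
- A gradient along the surface adds at least $4/3$ to $p$, and a time derivative adds 2. The normal derivative of $\theta$ is proportional to $\partial_th$.
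- A phonon of wavevector $q$ produces a squared displacement or phase at most of order $1/q$. Thus $W\lesssim\int d^3q/q$ and $p\ge2$.
- Terms creating two or more quanta have $p\ge2$, since their weights multiply. Anharmonic corrections to (12) carry further powers of the surface slope.

Every term in $\hat R$ therefore has $p\ge2$, and contributes $O(1/z)$ to (9). The $O(k)$ corrections to (12) and (13) contribute $O(z^{-7/6})$.

Define $\gamma=(m\sigma/\hbar^2n_B)^{1/2}$, so that $m\omega_k/\hbar=\gamma k^{3/2}$ and $h_k^2=1/(2n_B\gamma k^{1/2})$. Substituting (11) in (9), we obtain

$$\frac{|z\rangle}{\Phi(z)}=|0\rangle+\sum_{\bf k}\frac{h_k}{\sqrt S}\,(A-\gamma k^{1/2})\,e^{-\delta_kz}\,b^\dagger_{\bf k}|0\rangle+O(1/z),\tag{14}$$

where $\delta_k=(A^2+2\gamma k^{3/2}+k^2)^{1/2}-A$. The sum has norm of order $z^{-1/2}$, so its cross term with the error is $O(z^{-3/2})$. This gives

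$$\frac{\tilde n(z)}{n_c(z)}=\frac1{4\pi n_B\gamma}\int_0^\Lambda dk\,k^{1/2}(A-\gamma k^{1/2})^2e^{-2\delta_kz}+O(z^{-3/2}).\tag{15}$$

Now set $k=k_zu^{2/3}$, with $k_z=(A/2\gamma z)^{2/3}$. Then $2\delta_kz=u\,[1+k^{1/2}/2\gamma+O(k^{3/2})]$. The dependence on $\Lambda$ is exponentially small, and expanding in $k_z^{1/2}$ gives

$$\frac{\tilde n}{n_c}=\frac{A^3}{12\pi n_B\gamma^2z}\int_0^\infty du\,e^{-u}\left[1-k_z^{1/2}\Big(\frac{2\gamma}{A}u^{1/3}+\frac{u^{4/3}}{2\gamma}\Big)\right]+O(z^{-3/2}).\tag{16}$$

The prefactor equals $\ell/z$. Since $1-n_c/n$ differs from $\tilde n/n_c$ by $O(z^{-2})$, we arrive at (2), with

$$z_*=\frac{A}{2\gamma}\left[\Gamma\!\Big(\frac43\Big)\Big(\frac{2\gamma}{A}+\frac2{3\gamma}\Big)\right]^3 .\tag{17}$$

The first term in the parentheses comes from the phase of the ripplon, and the second from the sideways recoil of the atom.

For ⁴He we use $|\mu|=7.15$ K, $\sigma=0.274$ K Å$^{-2}$, $n_B=0.02186$ Å$^{-3}$ [2,6] and $\hbar^2/m=12.12$ K Å$^2$. These give $A=1.09$ Å$^{-1}$, $\ell=1.50$ Å and $z_*=6.1$ Å. The second term in (2) decays slowly, and the expansion is not quantitative within a few ångströms of the surface.

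By (2) and (10), the density profile is

$$n(z)=C^2e^{-2Az}\,[1+\ell/z+O(z^{-4/3})].\tag{18}$$

The leading correction to the exponential law [12] is thus the ripplon term, which dominates the van der Waals term $-2B/z^2$ obtained by squaring (1). Expressed through the density, the depletion tends to $2A\ell/\ln(n_B/n)$. The fit used in Refs. [2,3] would instead make it vanish linearly in $n$.

Equation (18) also constrains density functional theories [13], in which $\sqrt n$ obeys a one-particle Schrödinger equation. No potential of order $z^{-3}$ can produce the $1/z$ term. It is the term generated by a repulsive tail $\mu^2/(6\pi\sigma z^2)$.

The one-body density matrix at lateral separation ${\bf s}$ is $\rho({\bf s},z)=\langle z|e^{i{\bf P\cdot s}/\hbar}|z\rangle$. This inserts a Bessel function $J_0(ks)$ in (15), so that, uniformly in $s$,

$$\frac{\rho({\bf s},z)}{n_c(z)}=1+\frac\ell z\int_0^\infty du\,e^{-u}J_0(k_zs\,u^{2/3})+O(z^{-4/3}).\tag{19}$$

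The non-condensate atoms are correlated over the length $1/k_z\propto z^{2/3}$.

The ripplon amplitude in (14) can be checked without using (c) in Bogoliubov theory. Take a self-bound liquid with energy density $\hbar^2|\nabla\Phi|^2/2m+e(|\Phi|^2)$, for which $\sigma=(\hbar^2/m)\int\Phi'^2dz$. Let the coefficients of $b_{\bf k}$ and $b^\dagger_{\bf k}$ in $\hat\psi$ be $(f_++f_-)/2$ and $(f_+-f_-)/2$. The Bogoliubov equations are

$$\left({\cal L}_\pm+\frac{\hbar^2k^2}{2m}\right)f_\pm=\hbar\omega f_\mp,\qquad\int f_+f_-\,dz=1,\tag{20}$$

where ${\cal L}_\pm$ are Schrödinger operators in $z$ with ${\cal L}_-\Phi=0$ and ${\cal L}_+\Phi'=0$. The pair

$$f_+=-2h_ke^{kz}\Phi',\qquad f_-=2h_k\frac{m\omega}{\hbar k}e^{kz}\Phi\tag{21}$$

solves the lower equation exactly, and the upper one as $k\to0$. Multiplying the upper equation by $\Phi'$ and integrating, with $\int\Phi\Phi'dz=-n_B/2$, gives the known dispersion in (13) [14]. The normalization gives $h_k^2$ in (13). In the tail $\Phi'=-A\Phi$, so for small $kz$ the coefficient of $b^\dagger_{\bf k}$ is $h_k(A-\gamma k^{1/2})\Phi$, as in (14).

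## IV. CONDENSATE FRACTION AT LOW TEMPERATURES

Equation (3) holds at any temperature, and we assume that (b) and (c) carry over to the thermal state. A component of $\hat\psi$ that leaves energy $\epsilon$ and wavevector $k$ in the liquid still decays with $\kappa=(A^2+k^2+2m\epsilon/\hbar^2)^{1/2}$. Now, however, $\epsilon$ can be negative.

Such a component carries a Boltzmann factor $e^{-|\epsilon|/k_BT}$. Relative to the condensate, its density grows as $e^{2z(A-{\rm Re}\,\kappa)}$. Since $A-{\rm Re}\,\kappa\le A|\epsilon|/|\mu|$, the product of these factors is at most

$$\exp\left[-\frac{|\epsilon|}{k_BT}\Big(1-\frac z{z_T}\Big)\right],\qquad z_T=\frac{|\mu|}{2Ak_BT}.\tag{22}$$

For $z<z_T$, only energies of order $k_BT$ matter. For $z>z_T$, the components with $\epsilon\simeq-|\mu|$, which form the vapour, overwhelm the condensate.

Thermal ripplons have an infrared divergence that is cut off by gravity [15]. In (13) we replace $k^3$ by $k(k^2+L^{-2})$, where $L=(\sigma/mn_Bg)^{1/2}$ is the capillary length. We also define

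$$\eta=\frac{A^2k_BT}{2\pi\sigma},\qquad\hbar\omega_{k_T}=k_BT,\qquad t=\frac z{2z_T},\qquad\tau=\frac{mz}{\hbar A}.\tag{23}$$

We take $T$ small at fixed $0<t<1/2$, but keep $\eta\ln(k_TL)$ to all orders, since the logarithm is large. We divide the ripplons at $k_1=\eta k_T$, and require $k_1L\gg1$.

Modes with $k>k_1$ have small amplitudes, so (11) applies. Emission and absorption have $\kappa-A\simeq\pm m\omega_k/\hbar A$, and therefore

$$\hat\psi({\bf s},z)\simeq\Phi(z)\Big[1+A\sum_{k>k_1}\frac{h_k}{\sqrt S}\big(b_{\bf k}e^{i{\bf k\cdot s}+\omega_k\tau}+b^\dagger_{\bf k}e^{-i{\bf k\cdot s}-\omega_k\tau}\big)\Big].\tag{24}$$

The omitted terms of relative order $k^{1/2}$ change $\rho/n_c$ by $O(\eta k_T^{1/2})=O(T^{4/3})$. The remainder $\hat R$ gives $O(T^{3/2})$, and terms of second order in these modes give $O(\eta^2\ln^2\eta)$.

Modes with $k<k_1$ are classical, Gaussian and slow, with $\omega_k\tau\lesssim\eta^{3/2}$. Locally they displace the whole profile by $h_<({\bf s})$, which multiplies (24) by $e^{Ah_<({\bf s})}$ to all orders. The Gaussian average multiplies $n_c$ by $e^{A^2\langle h_<^2\rangle}$. It multiplies $\rho$ by the same factor, and also by $e^{A^2\langle h_<({\bf s})h_<({\bf 0})\rangle}$.

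The two groups of modes combine into one integral, in which $k_1$ no longer appears:

$$\ln\frac{\rho({\bf s},z)}{n_c(z)}=A^2\!\int\!\frac{d^2k}{(2\pi)^2}\,h_k^2\,J_0(ks)\left[(N_k+1)e^{-2\omega_k\tau}+N_ke^{2\omega_k\tau}\right]+O(T^{4/3}).\tag{25}$$

Here $N_k=1/(e^x-1)$ and $x=\hbar\omega_k/k_BT$, so that $2\omega_k\tau=xt$.

At $s=0$ we write the bracket as $e^{-xt}+2N_k(\cosh xt-1)+2N_k$. Gravity is negligible in the first two terms, and there $A^2h_k^2\,d^2k/(2\pi)^2=(\eta/3)\,dx$. Expanding $N_k=\sum_{j\ge1}e^{-jx}$, they give $\eta G(t)/3$, with

$$G(t)=\frac1t+\sum_{j=1}^\infty\Big(\frac1{j-t}+\frac1{j+t}-\frac2j\Big).$$

The third term, split at $k_1$ with $x_1=(k_1/k_T)^{3/2}$, gives

$$\eta\int\frac{k\,dk}{k^2+L^{-2}}\,\frac{x}{e^x-1}\simeq\eta\left[\ln(k_1L)-\frac23\ln x_1\right]=\eta\ln(k_TL).$$

The condensate fraction is therefore

$$\frac{n_c(z)}{n(z)}=(k_TL)^{-\eta}\exp\left[-\frac\eta3\,G\Big(\frac z{2z_T}\Big)+O(T^{4/3})\right].\tag{26}$$

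For $z\ll z_T$ the exponent reduces to $-\eta/3t=-\ell/z$, which matches (2). The function $G$ is convex and symmetric about $t=1/2$, where it equals $4\ln2$. The condensate fraction thus rises with $z$ until the vapour takes over near $z_T$, and its maximum in the tail is

$$(n_c/n)_{\max}\simeq(2^{4/3}k_TL)^{-\eta}.\tag{27}$$

For ⁴He, $\eta=0.69\,T/{\rm K}$, $z_T=3.3$ Å K$/T$ and $L=0.52$ mm. Equation (27) gives 0.92 at 10 mK and 0.41 at 0.1 K.

For $k_Ts\gg1$, the integral in (25) is dominated by classical modes and equals $\eta K_0(s/L)$. Hence

$$\rho({\bf s},z)\propto s^{-\eta},\qquad k_T^{-1}\ll s\ll L.\tag{28}$$

This exponent has the same form as the one governing x-ray scattering from capillary waves [16], with $A$ in place of the normal momentum transfer. The decay resembles that of a two-dimensional superfluid. Here it comes from fluctuations in the amplitude of the order parameter, and the phase remains ordered.

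## V. CONCLUSIONS

Under assumptions (a)–(c), the tail of superfluid ⁴He is completely condensed at $T=0$ in the limit $z\to\infty$, as Griffin and Stringari proposed. Zero-point ripplons make the approach algebraic, with the coefficients given in (2) and (17). The decreasing condensate fraction found variationally in Ref. [4] cannot persist at large $z$ in the true ground state. At $T>0$ the fraction does pass through a maximum. This agrees qualitatively with Ref. [5], although $z_T$ is only 4 Å at 0.77 K, too small for (26) to be quantitative.

The depletion should also appear when atoms are drawn from the tail by a weak time-dependent probe, as in the atom laser suggested in Ref. [1]. At $T=0$, (14) shows that the energy $\epsilon\ge0$ left in the liquid on removing an atom at height $z$ has, to leading order, the distribution

$$I(\epsilon)\propto\delta(\epsilon)+\frac{A^2}{6\pi\sigma}\,e^{-Az\epsilon/|\mu|}.\tag{29}$$

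The coherent line has a ripplon sideband that starts as a step of height 0.23 K$^{-1}$, independent of $z$.

A direct numerical test of (15) and (19) would be valuable. The method of Ref. [5] pins the ends of an open path at a chosen height, which makes it suited to very low densities. The cell must be much wider than $2\pi/k_z$, which is 44 Å at $z=10$ Å, and the temperature must be low enough that $z\ll z_T$.
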